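# Reynolds-uniform regularization modeling for large-eddy simulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Leray model for large-eddy simulation (LES) is proved to be robust at all Reynolds numbers when its filter is smooth. For a Gaussian filter the resolved field converges exponentially in the subgrid resolution, uniformly in $Re\le\infty$ and over all initial data of bounded energy. The large scales are exponentially insensitive to subgrid data exactly when the filter kernel is real analytic. Three-point filters allow no uniform convergence. In forced flow with an analytic kernel, the sum of the positive Lyapunov exponents, and hence the entropy, grows at most as $\log^4Re$. The attractor dimension grows at most as $Re^{3/5}$, up to logarithms. A Kolmogorov flow shows that the bounds on the exponent sum and on the Lyapunov dimension are optimal up to logarithms, in both $Re$ and the filter width.

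---

The cost of direct numerical simulation of turbulence grows as a power of the Reynolds number. Large-eddy simulation aims to remove this growth by predicting only a filtered velocity, with a subgrid model representing the scales below the filter width $\Delta$. A model meets this aim if the resolution it needs, and the complexity of its dynamics, are governed by $\Delta$ rather than by the viscosity.

Geurts and Holm [1] proposed to derive the subgrid model from a regularization of the convective terms, a filter $L$ and its inverse. They illustrated this with Leray's regularization [2]. Their mixing-layer simulations indicated that the model stays robust as $Re$ increases, and that a subgrid resolution $r=\Delta/h\ge4$ captures its solution, $h$ being the grid spacing. The evidence was numerical and concerned one flow and one filter.

In this paper we prove Reynolds-uniform robustness for a class of filters and determine how far it can be improved. We first treat grid convergence over a finite time, then the choice of filter, and finally the long-time dynamics. All results are analytical.

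We work in a periodic cube of side $\ell=2\pi$, with $0<\Delta\le1$. The root-mean-square norm is $\|\cdot\|$, and $P$ projects onto solenoidal fields. The filter $L:u\to\bar u$ multiplies $\hat u(k)$ by a real, even, bounded function $g(k)$ with $g(0)=1$. The Leray equations are

$$\partial_tu+P(\bar u\cdot\nabla u)-\nu\nabla^2u=f,\qquad\nabla\cdot u=0. \tag{1}$$

For invertible $L$ they are equivalent to LES with the subgrid model $m_{ij}=L(\bar u_jL^{-1}\bar u_i)-\bar u_j\bar u_i$ of [1]. Let $P_N$ retain the modes $|k|\le N$, with $N$ a positive integer, and put $Q_N=I-P_N$. The Fourier–Galerkin solution $u_N$ is obtained by applying $P_N$ to (1) and to the initial data. Thus $h=\pi/N$ and $\pi r=\Delta N$.

Global regularity of (1) for smooth kernels is classical [2], and the limit $\Delta\to0$ is understood for smooth flows [3,4]. The discretization estimates known to us require smooth solutions or have viscosity-dependent constants [5,6]. Burman and Heimann [7] relate the convergence of LES methods to the spectrum of their residual and to the stability of the predicted quantity. We obtain such stability for (1) from the energy alone.

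The published long-time bounds grow as powers of $Re$. For the Helmholtz filter, Cheskidov, Holm, Olson and Titi [8] bounded the attractor dimension by the power $12/7$ of the inverse dissipation length. Gibbon and Holm [9] expressed this as $Re^{9/7}$. Applied as it stands to a smoother filter, that argument returns the same power. For the Navier–Stokes equations, the bound of Ruelle and Lieb [10] on the sum of the positive Lyapunov exponents contains the factor $\nu^{-11/4}$.

To measure the smoothness of the filter we take $s\ge1$, $a\ge0$ and define

$$\Gamma^2=\Delta^{-2}\sum_k(1+\Delta|k|)^{2s}e^{2a\Delta|k|}g(k)^2. \tag{2}$$

For the Gaussian filter $g_G=\exp(-\Delta^2|k|^2/24)$ one has $\Gamma\le C(s,a)\Delta^{-5/2}$ for all $s$ and $a$. For the top-hat filter applied $n\ge2$ times, $\Gamma$ is finite when $a=0$ and $s<n-\frac12$.

**Theorem 1.** *Let $f=0$, $\Gamma<\infty$, $U>0$ and $\Lambda=\Gamma U$. For every $\nu\ge0$ and every solenoidal $u_0$ with $\|u_0\|\le U$, equation (1) has a unique global weak solution of bounded energy, and $\|u(t)\|\le U$. For all $N$ and $T$,*

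$$\max_x|\bar u(T)-\bar u_N(T)|\le\tfrac32\Delta\Lambda\,(1+\pi r)^{1-s}\exp\!\big[(s+1)\Lambda T-\pi a\,r\,e^{-\Lambda T}\big]. \tag{3}$$

*If $s\ge2$, solutions with the same data and viscosities $\nu,\nu'\ge0$ satisfy*

$$\max_x|\bar u^{\nu}(T)-\bar u^{\nu'}(T)|\le\Delta^{-1}|\nu-\nu'|\,e^{(s+1)\Lambda T}. \tag{4}$$

Neither the viscosity nor any derivative of the data enters (3). The data may contain vortex sheets, or carry most of their energy below the grid scale.

The proof uses a time-dependent exponential weight, as in the analyticity estimates of [11,12], but with the opposite sign in the exponent. Fix $T$ and introduce the Fourier multiplier

$$W_t(k)=(1+\Delta|k|)^{-s}e^{-\rho(t)|k|},\qquad\rho(t)=a\Delta e^{-\Lambda(T-t)}.$$

Let $u$ solve (1), and let $v$ solve (1) with an extra residual $R$ on the right. Assume that $\|u\|,\|v\|\le U$ and that $W_tR$ is bounded in $L^2$. The difference $w=u-v$ obeys

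$$\partial_tw+P(\bar u\cdot\nabla w)+P(\bar w\cdot\nabla v)-\nu\nabla^2w=-R.$$

Put $z=W_tw$. Since $s\ge1$, $z$ is bounded in $H^1$ and $\partial_tz$ in $H^{-1}$. This justifies the energy identity for $z$.

Because $\langle z,\bar u\cdot\nabla z\rangle=0$, convection enters only through the commutator $W\bar u\cdot\nabla W^{-1}-\bar u\cdot\nabla$. For any weight $W$ its Fourier matrix is

$$\mathcal T(k,k')=i\,g(q)\,k'\!\cdot\hat u(q)\Big[\frac{W(k)}{W(k')}-1\Big],\qquad q=k-k'. \tag{5}$$

Incompressibility gives $|k'\cdot\hat u(q)|\le\min(|k|,|k'|)\,|\hat u(q)|$. The ratio $x=(1+\Delta|k'|)/(1+\Delta|k|)$ satisfies $|x-1|\le\Delta|q|/(1+\Delta|k|)$. Hence

$$\Big|\frac{W_t(k)}{W_t(k')}-1\Big|\le e^{\rho|q|}\Big[s(1+\Delta|q|)^{s-1}\frac{\Delta|q|}{1+\Delta|k|}+\rho|q|\Big].$$

It follows that $|\mathcal T(k,k')|\le\beta(q)\big(s+\rho\sqrt{|k||k'|}\big)$, where

$$\beta(q)=|q|(1+\Delta|q|)^{s-1}e^{a\Delta|q|}|g(q)||\hat u(q)|.$$

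Cauchy–Schwarz and (2) give $\sum_q\beta(q)\le\Lambda$. Young's convolution inequality then yields

$$|\langle z,\mathcal Tz\rangle|\le s\Lambda\|z\|^2+\Lambda\rho\,\||\nabla|^{1/2}z\|^2.$$

The last term is cancelled by the time derivative of the weight, because $\dot\rho=\Lambda\rho$.

For the remaining term, (2) gives

$$\max_x|\bar w|\le\Delta\Gamma\|z\|. \tag{6}$$

Since $\bar w\cdot\nabla v=\nabla\cdot(\bar w\otimes v)$ and $|k|W_t(k)\le1/\Delta$, we find $\|W_t(\bar w\cdot\nabla v)\|\le\Lambda\|z\|$. Viscosity only decreases $\|z\|$. Gronwall's inequality now gives the stability estimate

$$\|W_Tw(T)\|\le e^{(s+1)\Lambda T}\|W_0w(0)\|+\int_0^Te^{(s+1)\Lambda(T-t)}\|W_tR\|\,dt. \tag{7}$$

Uniqueness is the case $R=0$. For existence, note that $\|u_N\|\le U$ and that $\partial_tu_N$ is bounded in $H^{-2}$. A subsequence therefore converges weakly in $L^2$, uniformly on bounded time intervals. By (2) the filtered fields converge uniformly, so the limit solves (1).

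For $v=u_N$ we have $w(0)=Q_Nu_0$, $R=Q_NP\nabla\cdot(\bar v\otimes v)$ and $\max|\bar v|\le\Delta\Lambda$. Consequently

$$\|W_0w(0)\|\le Ub,\qquad\|W_tR\|\le\Lambda Ub,\qquad b=(1+\Delta N)^{1-s}e^{-\rho(0)N}.$$

Substitution in (7) and (6) proves (3). For $v=u^{\nu'}$ the residual is $(\nu'-\nu)\nabla^2v$. When $s\ge2$ it satisfies $\|W_tR\|\le|\nu-\nu'|U/\Delta^2$, which proves (4). ∎

We next ask whether another filter, or another numerical method, could do better. Let $\mathcal E_N(T)$ be the supremum of $\|P_1(u(t)-v(t))\|$ over $\nu\ge0$, $t\le T$, and pairs of smooth unforced solutions with $\|u\|,\|v\|\le U$ and $P_Nu(0)=P_Nv(0)$. Any method that receives only $P_Nu(0)$ has a worst-case error of at least $\mathcal E_N/2$ in the largest scales. When $\Gamma<\infty$, (7) gives

$$\mathcal E_N(T)\le2^{s+1}e^aU(1+\Delta N)^{-s}\exp\!\big[(s+1)\Lambda T-a\Delta Ne^{-\Lambda T}\big]. \tag{8}$$

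**Theorem 2.** *For every filter,*

$$\mathcal E_N(T)\ge\tfrac13U\min\Big\{1,\;UT\sup_{|k|>N+1}|g(k)|\Big\}. \tag{9}$$

*Thus, for fixed $U,T>0$, $\mathcal E_N$ decays exponentially in $N$ if and only if the kernel is real analytic. It decays faster than every power if and only if the kernel is smooth. If $g(\pm1,\pm1,0)=g_*>0$, $\lambda=g_*U$ and $\lambda T\ge1$, then also*

$$\mathcal E_N(T)\ge\tfrac1{16}U\exp\!\big[-3\lambda T-5Ne^{-\lambda T}\big]. \tag{10}$$

For (9) we adapt the shear flows of DiPerna and Majda [13]. Given $|k|>N+1$, choose a coordinate unit vector $e$ with $|k\cdot e|\le|k|/\sqrt3$. Let $b$ be a unit vector normal to $k$ and $e$. Let $c$ be the unit vector normal to $k$ and $b$ with $\mu=c\cdot e\ge\sqrt{2/3}$. With $\psi=k\cdot x$ and $\tau=\mu Ug(k)t$, set

$$u^\pm=U\cos\psi\,\big[c\pm b\sin(e\cdot x-\tau\cos\psi)\big].$$

These fields do not vary along $b$, and their $b$-component is convected by $Ug(k)c\cos\psi$. They therefore solve (1) with $\nu=0$ and zero pressure. Moreover $\|u^\pm\|\le U$ and $P_Nu^\pm(0)=0$.

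Averaging over $\psi$ shows that the part of $u^\pm$ with wavevectors $\pm e$ is $\mp UJ_1(\tau)\,b\cos(e\cdot x)$, where $J_1$ is the Bessel function. Choose $t\le T$ so that $|\tau|=\min\{1,\mu UT|g(k)|\}$. Since $|J_1(\tau)|\ge0.4|\tau|$ for $|\tau|\le1$, we obtain (9). The two equivalences follow from (8) and (9).

For (10) take $\nu=0$ and

$$u^\pm=\big(-U\sin x_1\cos x_2,\;U\cos x_1\sin x_2,\;\pm\theta(x_1,x_2,t)\big).$$

The horizontal flow is steady, and $\theta$ is convected by $g_*$ times that flow. Let $\Phi$ be the corresponding time-$T$ flow map, and put $F=\cos\Phi_1$. Then $\langle\theta(T),\cos x_1\rangle=\langle\theta(0),F\rangle$. Choosing $\theta(0)$ proportional to $Q_NF$, with norm $U/\sqrt2$, gives $\mathcal E_N\ge2U\|Q_NF\|$.

On the line $x_2=0$ the motion is $\dot x_1=-\lambda\sin x_1$. There

$$e^{i\Phi_1}=\frac{e^{ix_1}+p}{1+pe^{ix_1}},\qquad p=\tanh(\lambda T/2).$$

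The coefficient $\varphi(x_2)$ of $e^{i(N+1)x_1}$ in $F$ thus satisfies $|\varphi(0)|=\frac12(1-p^2)p^N$. Also $\|\varphi\|\le1$, and $\|\varphi'\|\le e^{\lambda T}$ because the strain rate is at most $\lambda$. Hence

$$|\varphi(0)|^2\le\|\varphi\|^2+2\pi\|\varphi\|\|\varphi'\|\le8e^{\lambda T}\|Q_NF\|.$$

Finally, $1-p^2\ge e^{-\lambda T}$, and $\log(1/p)\le\frac52e^{-\lambda T}$ for $\lambda T\ge1$. This proves (10). ∎

Comparing (8) and (10) shows that the exponential decrease in time of the convergence rate is unavoidable. The top-hat and Helmholtz filters allow at best algebraic convergence. The three-point filter used in [1] has

$$g(k)=\prod_j\Big[\tfrac23+\tfrac13\cos(\Delta k_j/2)\Big]\ge\tfrac1{27},$$

so its $\mathcal E_N$ does not tend to zero. This does not contradict simulations at fixed data and finite $Re$. It shows that uniform robustness requires a different filter.

We now turn to the long-time dynamics, with $\nu>0$ and a steady solenoidal force $f\in L^2$ of zero mean. The mean velocity is conserved and is held fixed. Let $S_t$ be the solution operator and $X$ a compact set with $S_tX=X$, for example the global attractor. Define

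$$U^2=\max\Big\{\limsup_{T\to\infty}\sup_{u_0\in X}\frac1T\int_0^T\|u\|^2dt,\;\Delta\|f\|\Big\},\qquad Re=\frac{U\Delta}{\nu}. \tag{11}$$

For a smooth force of fixed shape, testing (1) with $f$ as in [14] shows that $U$ is comparable to the root-mean-square velocity at high Reynolds number.

Let $\omega_n(T)$ be the supremum over $u_0\in X$ of the product of the $n$ largest singular values of $DS_T(u_0)$, with $\omega_0=1$. Put

$$\Sigma_n=\lim_{T\to\infty}\frac{\log\omega_n(T)}T,\qquad H=\max_{n\ge0}\Sigma_n,\qquad d_L=\max\{n:\Sigma_n\ge0\}.$$

Thus $H$ measures the sum of the positive Lyapunov exponents, and $d_L$ is the integer part of the Lyapunov dimension. We write $h_{\rm top}$ for the topological entropy per unit time and $d_F$ for the fractal dimension of $X$.

**Theorem 3.** *Suppose $|g(k)|\le\gamma e^{-2a\Delta|k|}$ with $0<a\le1$, and let $Re\ge1$. With $C$ depending only on $a$ and $\gamma$,*

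$$h_{\rm top}\le H\le C\,\frac U\Delta\Big(\frac\ell\Delta\Big)^3\log^4(e+Re), \tag{12}$$

$$d_L,\;d_F\le C\Big(\frac\ell\Delta\Big)^3Re^{3/5}\log^{12/5}(e+Re). \tag{13}$$

Up to the logarithm, each eddy of size $\Delta$ produces information at most at its turnover rate.

The linearization of (1) on solenoidal fields of zero mean is

$$\mathcal Lw=\nu\nabla^2w-P(\bar u\cdot\nabla w)-P(\bar w\cdot\nabla u).$$

In the energy norm the last term costs $\|\nabla u\|$, which can grow as a power of $Re$. We suppress this cost by giving the resolved scales a large weight. Adapting the inner product is an established device (see [15]); the weight needed here is

$$W(k)=\max\{1,Me^{-\delta|k|}\},\qquad\delta=a\Delta,\quad M=e+Re.$$

It equals $1$ for $|k|\ge K=\delta^{-1}\log M$, and $\log W$ is $\delta$-Lipschitz.

The norm $\|Ww\|$ is equivalent to $\|w\|$, so it gives the same $\Sigma_n$. By the trace formula [16,17], $\Sigma_n$ is at most the long-time average, maximized over $X$, of

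$$\mathrm{Tr}_n=\sup\sum_{j=1}^n\langle z_j,W\mathcal LW^{-1}z_j\rangle.$$

The supremum is over orthonormal solenoidal families in $H^1$ with zero mean. For an operator $B$ and an orthonormal basis $\chi_\alpha$, Bessel's inequality gives

$$\Big|\sum_j\langle z_j,Bz_j\rangle\Big|\le\sum_\alpha\|B\chi_\alpha\|. \tag{14}$$

The same holds with the adjoint of $B$ on the right. We estimate the three terms of $\mathcal L$ in turn.

The viscous term commutes with $W$. It contributes at most $-c\nu n^{5/3}$, since the $j$th eigenvalue of the Stokes operator is at least $cj^{2/3}$.

The convective term contributes through (5). Its entries vanish unless $\min(|k|,|k'|)<K$, and then

$$|\mathcal T(k,k')|\le K\,\delta|q|e^{\delta|q|}\,|g(q)||\hat u(q)|\le\gamma K|\hat u(q)|.$$

Every row and column thus has $\ell^2$ norm at most $\gamma K\|u\|$. Apply (14) to the columns with $|k'|<K$, and its adjoint version to the remaining entries, which lie in the rows with $|k|<K$. There are at most $CK^3$ of each, so this term contributes at most $CK^4\|u\|$.

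For the last term use the basis $\chi=\zeta e^{ik'\cdot x}$, with $\zeta$ a unit vector normal to $k'$. The Fourier coefficient of $\chi\cdot\nabla u$ at $k$ is

$$i\,\zeta\cdot(k-k')\,\hat u(k-k')=i\,(\zeta\cdot k)\,\hat u(k-k').$$

We have $W(k)\le1+Me^{-\delta|k|}$. Using the first expression with the term $1$ and the second with the exponential gives

$$\|W(\chi\cdot\nabla u)\|\le\|\nabla u\|+M\|u\|/\delta.$$

In the weighted operator this column is multiplied by $g(k')/W(k')$, whose modulus is at most $\gamma M^{-1}e^{-\delta|k'|}$. Summing over $k'$ and collecting the three terms, we find

$$\mathrm{Tr}_n\le-c\nu n^{5/3}+CK^4\|u\|+C\delta^{-3}\big(\|\nabla u\|/M+\|u\|/\delta\big).$$

By the energy balance and (11), the long-time average of $\|\nabla u\|^2$ is at most $\|f\|U/\nu\le Re\,U^2/\Delta^2$. Therefore

$$\Sigma_n\le CU\Delta^{-4}\log^4(e+Re)-c\nu n^{5/3}. \tag{15}$$

This proves the bounds on $H$ and $d_L$.

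The other two bounds use the uniform differentiability of $S_T$ on $X$. This holds with a quadratic remainder, since the remainder is driven by $\bar w\cdot\nabla w$, whose $H^{-1}$ norm is at most $C\|w\|^2$. For such a semigroup, a bound $\Sigma_n\le B_0-B_1n^{5/3}$ for all $n$ implies $d_F\le2\lceil(2B_0/B_1)^{3/5}\rceil$ [17, Theorem V.3.3 and Lemma VI.2.2]. This completes (13).

For the entropy we use the usual covering argument. Fix $n$ with $\Sigma_n<0$. For large $T$ the $n$th singular value of $DS_T$ is below $1/8$ throughout $X$. The image of the unit ball is then covered by $\mathcal N=C_n\max_{m<n}\omega_m(T)$ balls of radius $1/4$. For small $\varrho$ and $u_0\in X$, the set $S_T(X\cap B(u_0,\varrho))$ is consequently covered by $\mathcal N$ balls of radius $\varrho$ centred in $X$. Iteration gives $Th_{\rm top}\le\log\mathcal N$, and $T\to\infty$ gives $h_{\rm top}\le H$. ∎

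The powers of $\Delta$ and $Re$ in these estimates are attained by a simple flow.

**Theorem 4.** *Let $g=g_G$. There are absolute constants $c,Re_0>0$ with the following property. Whenever $A\Delta/\nu\ge Re_0$, equation (1) has a steady solution $u_*$, driven by a single Fourier mode, for which $X=\{u_*\}$ has $cA\le U\le A/c$ and*

$$H\ge c\,\frac U\Delta\Big(\frac\ell\Delta\Big)^3,\qquad d_L\ge c\Big(\frac\ell\Delta\Big)^3Re^{3/5}. \tag{16}$$

We use a Kolmogorov flow, following the instability analysis of [18] and its three-dimensional use in [19]. We add a uniform cross flow, which prevents the shear from enhancing the decay of small scales:

$$u_*=A\sin(\sigma x_2)\,e_1+Ve_2,\qquad f=V\partial_2u_*-\nu\nabla^2u_*.$$

Here $\sigma$ is an even integer with $S\le\Delta\sigma\le S+2$, and $V=c_0A$. The absolute constants $S$ (large) and $c_0$ (small) are fixed below. Then $\Delta\|f\|\le CA^2$, so $U$ is comparable to $A$. Write $\varepsilon=g(\sigma e_2)$.

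The linearization preserves each ladder of wavevectors $k^n=k+n\sigma e_2$, $n\in\mathbb Z$. Put $k_\perp=(k_1,0,k_3)$, $\kappa=|k_\perp|>0$ and $\eta_n=k_2+n\sigma$. Perturbations directed along $k_\perp\times e_2$ form an invariant subspace. The quotient by this subspace has the polarizations

$$p_n=(\kappa e_2-\eta_nk_\perp/\kappa)/|k^n|.$$

Projecting $\mathcal L$ onto these gives a tridiagonal matrix. Its diagonal is $D_n=-iV\eta_n-\nu|k^n|^2$, and its other entries are

$$B_{mn}=\frac{Ak_1}{2|k^m||k^n|}\big[\sigma\eta_mg(k^n)\mp\varepsilon(\kappa^2+\eta_m\eta_n)\big],\qquad m=n\pm1. \tag{17}$$

The operator on the ladder is block triangular with compact resolvent, so eigenvalues of both blocks are eigenvalues of $\mathcal L$.

We first find unstable eigenvalues in the quotient. At $k=\sigma e_1/2$ we have $g(k^n)=\varepsilon^{n^2+1/4}$, and

$$B_{\pm1,0}=\pm\frac{A\sigma}{\sqrt5}\Big(\varepsilon^{1/4}-\frac\varepsilon4\Big),\qquad B_{0,\pm1}=\pm\frac{A\sigma\varepsilon}{4\sqrt5}.$$

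Rescaling the amplitude with $n=0$ turns these four entries into a symmetric $3\times3$ matrix $J$. Its eigenvalues are $0$ and $\pm\lambda_0$, where

$$\lambda_0^2=A^2\sigma^2\varepsilon(\varepsilon^{1/4}-\varepsilon/4)/10.$$

The other entries in (17) have modulus at most $A\sigma\varepsilon/2$, so they form an operator of norm at most $A\sigma\varepsilon$. Fix $S$ so large that this is below $\lambda_0/8$. Then $\varepsilon$ lies between two positive absolute constants, and $\lambda_0\ge cA/\Delta$.

Near $k/\sigma=e_1/2$, the entries $B_{mn}/(A\sigma)$ are Lipschitz in $k/\sigma$, uniformly in $n$. Hence there is an absolute $\vartheta\in(0,\frac14)$ such that the rescaled matrix $B$ changes by at most $\lambda_0/8$ in norm for $|k-\sigma e_1/2|\le\vartheta\sigma$. Choose $c_0$ small and $Re_0$ large, so that $|D_n|\le\lambda_0/8$ for $|n|\le1$ and all these $k$.

The quotient operator now differs by at most $3\lambda_0/8$ from the normal operator $J\oplus\mathrm{diag}(D_n)_{|n|\ge2}$. The resolvent of the latter has norm at most $2/\lambda_0$ on the circle $|z-\lambda_0|=\lambda_0/2$. The Riesz projection therefore keeps its rank, and one eigenvalue lies inside the circle. The admissible $k$ lie on distinct ladders, and there are at least $c\sigma^3$ of them. We obtain $c\Delta^{-3}$ eigenvalues with real parts at least $cA/\Delta$.

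We next find many weakly damped eigenvalues in the invariant subspace. There $w_2=0$, so $\bar w\cdot\nabla u_*=0$, and the scalar amplitude evolves under

$$-V\partial_2-i\varepsilon Ak_1\sin(\sigma x_2)+\nu(\partial_2^2-\kappa^2).$$

Put $\beta=\varepsilon Ak_1/V$ and conjugate by $\exp(i\beta\sigma^{-1}\cos\sigma x_2)$. This removes the shear and leaves $\mathrm{diag}(D_n)+\nu E$, where

$$E=-2i\beta\sin(\sigma x_2)\partial_2-i\beta\sigma\cos(\sigma x_2)-\beta^2\sin^2(\sigma x_2).$$

Let $k_*\ge\sigma$ and $|k|\le k_*$. Then $\|E\psi\|\le Ck_*(\|\partial_2\psi\|+k_*\|\psi\|)$. Set $\varrho=C_1\nu k_*^2$ and suppose $\varrho\le V\sigma/2$. On the circle $|z-D_0|=\varrho$ we have $|z-D_n|\ge V\sigma|n|/2$ for $n\ne0$. Therefore

$$\big\|\nu E\,(z-\mathrm{diag}\,D_n)^{-1}\big\|\le C\nu k_*\sup_n\frac{|\eta_n|+k_*}{|z-D_n|}\le\frac{C'}{C_1}.$$

For a sufficiently large absolute $C_1$, an eigenvalue thus lies within $\varrho$ of $D_0$. The open discs belonging to different points of one ladder are disjoint. We obtain one eigenvalue with real part at least $-C\nu k_*^2$ for each lattice point with $|k|\le k_*$ and $\kappa>0$.

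By Weyl's inequality, $\Sigma_n$ is at least the sum of the real parts of any $n$ eigenvalues. The unstable family alone gives $H\ge cA\Delta^{-4}$. Both families together give

$$\Sigma_n\ge cA\Delta^{-4}-C\nu k_*^5\qquad\text{for some }n\ge ck_*^3.$$

Take $k_*=c_1\Delta^{-1}(A\Delta/\nu)^{1/5}$, with $c_1$ so small that the right side is nonnegative. The conditions $k_*\ge\sigma$ and $\varrho\le V\sigma/2$ hold when $Re_0$ is large. This proves (16). ∎

The smoothness required of the filter does not limit its accuracy. The deconvolved Gaussian $g=1-(1-g_G)^n$, constructed as in [3], satisfies $0\le g\le\min\{1,ng_G\}$, so Theorems 1 and 3 apply. It also satisfies $1-g\le(\Delta^2|k|^2/24)^n$. If $v$ is a smooth Navier–Stokes or Euler solution with the same data, force and viscosity, the standard energy estimate gives

$$\frac d{dt}\|u-v\|\le\|\nabla v\|_\infty\big(\|u-v\|+\|v-\bar v\|\big).$$

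The modeling error is then $O(\Delta^{2n})$, with viscosity entering only through norms of $v$.

With an analytic filter, the Leray model can thus be computed over any fixed time at a resolution independent of $Re$. Its entropy grows at most polylogarithmically, and its Lyapunov dimension has the sharp growth exponent $3/5$. The upper bounds concern periodic domains and do not cover the single top-hat or Helmholtz filter. The lower bounds concern $H$ and $d_L$. We have not shown that the entropy and fractal dimension attain them, or that the logarithms are needed. Extension to wall-bounded flow is a natural next step.
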